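\documentclass[aps,prl,amsmath,amssymb,reprint]{revtex4-1}

\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{times}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Passive Server Design with 80\% Bell State Efficiency for Measurement-Device-Independent Quantum Key Distribution Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurement-device-independent (MDI-) quantum key distribution (QKD) lets many clients share one untrusted server, which can be integrated on a chip. However, a passive Bell state analyzer without ancillary light succeeds at most half of the time. The best error-free efficiency known with unentangled ancillas and no feed-forward is $403/512\approx78.71\%$, and it takes 28 ancillary photons. Here, we design a tree of seven balanced couplers fed with one- and two-photon Fock states, and prove that it reaches $78.98\%$ with 20 ancillary photons. General single-mode ancillas raise the efficiency to $80.3\%$. We also show that $403/512$ can be exceeded with single photons alone, although by a minute margin. With ideal devices and single-photon clients, the new analyzers make no bit errors and give up to 1.6 times the key rate of the ancilla-free server. All results are analytical.
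\end{abstract}
\maketitle

A secure network has to serve many users with little hardware per user. QKD~\cite{BB84} supplies the keys, and MDI-QKD~\cite{Lo2012,Braunstein2012} moves all detectors into a relay that nobody needs to trust. Each client then owns only a transmitter, while the cost of the measurement is shared across the network. The efficiency of that shared measurement multiplies the key rate of every pair of clients.

Integrated photonics suits such a relay well. Wang {\it et al.}~\cite{Wang2018} proposed a star network in which a router directs any two clients to one of several Bell state analyzers on a chip. They wrote the analyzer in glass from one balanced polarization insensitive coupler (PIC) and two polarization directional couplers (PDCs). Later experiments added chip-based transmitters~\cite{Semenenko2019,Wei2019} and a relay with on-chip detectors~\cite{Zheng2019}.

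However, passive optics without ancillary light identifies a Bell state with probability at most $1/2$~\cite{Calsamiglia2001}. Ancillas lift this limit, as experiments have confirmed~\cite{Bayerbach2023,Hauser2024}, and large entangled ancillas bring the probability close to one~\cite{Grice2011,Ewert2014}. Much less is possible so far with unentangled ancillas. Ewert and van Loock~\cite{Ewert2014} reached $3/4$ and $25/32$ with single photons. Yamazaki {\it et al.}~\cite{Yamazaki2023} extended their circuit to a family whose efficiency peaks at $403/512$ and then falls back to $3/4$. We know of no higher value for unentangled ancillas; bounds and numerical studies can be found in Refs.~\cite{Olivo2018,Schmidt2024,Kumar2026}.

In this letter, we give three static analyzers that exceed $403/512$ (TABLE~\ref{tab1}). Design A uses only PICs, PDCs and Fock states of at most two photons, and needs fewer photons than Ref.~\cite{Yamazaki2023}. Design B admits arbitrary single-mode ancillas and passes $80\%$. Design C uses single photons only. Each can replace an analyzer in the server of Ref.~\cite{Wang2018} with the router and the channels unchanged. Two ideas produce the gain. First, after photons have bunched in a coupler, we compare each output with its own copy of the bunched state. Second, we count photons modulo $n$, which recovers some failed events and spoils no successful one.

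\begin{table}[!b]
\centering
\caption{\textbf{Error-free efficiency of static passive analyzers with unentangled ancillas.} All values assume ideal devices.}
\label{tab1}
\begin{tabular}{lccl}
\hline\hline
Analyzer & Ancillas & Ancillary photons & \multicolumn{1}{c}{$P$}\\
\hline
Ref.~\cite{Wang2018} & none & 0 & $0.5$\\
Ref.~\cite{Ewert2014} & $\ket1$ & 4 & $0.75$\\
Ref.~\cite{Ewert2014} & $\ket1$ & 12 & $0.7813$\\
Ref.~\cite{Yamazaki2023} & $\ket1$ & 28 & $0.7871$\\
Design A & $\ket1,\ket2$ & 20 & $0.7898$\\
Design B & single-mode & not fixed & $0.8035$\\
Design C & $\ket1$ & 60 & Eq.~(\ref{PC})\\
\hline\hline
\end{tabular}
\end{table}

We model the chip as a lossless passive circuit with photon-number-resolving detectors. Photons are indistinguishable apart from path and polarization. A {\it record} is the list of all photon counts, and it is {\it conclusive} for a Bell state if its amplitude vanishes for the other three. The efficiency $P$ is the probability of announcing a conclusive record, averaged over the four Bell states.

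Let $h$ and $v$ create a horizontal and a vertical photon in a waveguide. We write $\ket{j,k}$ for $j$ horizontal and $k$ vertical photons, and $\ket0$ for the vacuum. A PIC with inputs $0,1$ and outputs $\pm$ acts as $h_{0,1}\to(h_+\pm h_-)/\sqrt2$, and likewise on $v$. Exchanging its two inputs multiplies an output amplitude by $(-1)^{n_-}$, where $n_-$ is the photon number in output $-$. We call this the exchange rule. Ancillas always enter at input 1. We need the states
\begin{align}
\ket{N_n^\pm}&=\tfrac1{\sqrt2}\big(\ket{n,0}\pm\ket{0,n}\big),\\
\ket g&=\tfrac18(h^2+v^2)^2\ket0\nonumber\\
&=\sqrt{\tfrac38}\,\big(\ket{4,0}+\ket{0,4}\big)+\tfrac12\ket{2,2}.\label{g}
\end{align}
Since $h^2+v^2=(h+iv)(h-iv)$, both $\ket{N_2^+}=\ket1_R\ket1_L$ and $\ket g=\ket2_R\ket2_L$ are products of Fock states in the two circular polarizations.

FIG.~\ref{fig1} shows design A. The clients' photons meet on a PIC, whose outputs we call {\it arms}. Each arm meets $\ket{N_2^+}$ on a second PIC, whose outputs we call {\it branches}. Each of the four branches meets $\ket g$ on a third PIC, and all eight outputs end in a PDC and two detectors. The first layer alone is the analyzer of Ref.~\cite{Wang2018}, and the first two layers form the $3/4$ analyzer of Ref.~\cite{Ewert2014}. The new third layer receives between zero and four photons per branch, and we characterize it for four and for two.

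\begin{figure}[tb!]
\centering
\begin{tikzpicture}[font=\footnotesize,box/.style={draw,minimum height=0.55cm}]
\node[box] (p1) at (0,0) {PIC};
\node[box] (p2) at (1.7,0.6) {PIC};
\node[box] (p3) at (3.9,1.35) {PIC};
\node[box] (p4) at (3.9,-0.15) {PIC};
\node (al) at (-1.2,0.4) {Alice};
\node (bo) at (-1.2,-0.4) {Bob};
\node (ar) at (1.7,-0.7) {second arm};
\node (a2) at (1.7,1.5) {$\ket{N_2^+}$};
\node (a3) at (3.9,2.2) {$\ket g$};
\node (a4) at (3.9,-1.0) {$\ket g$};
\draw[->] (al)--(p1); \draw[->] (bo)--(p1);
\draw[->] (p1)--(p2); \draw[->] (p1)--(ar);
\draw[->] (a2)--(p2); \draw[->] (a3)--(p3); \draw[->] (a4)--(p4);
\draw[->] (p2)--node[above]{$+$}(p3);
\draw[->] (p2)--node[below]{$-$}(p4);
\node (o1) at (5.4,1.7) {PDC}; \node (o2) at (5.4,1.0) {PDC};
\node (o3) at (5.4,0.2) {PDC}; \node (o4) at (5.4,-0.5) {PDC};
\draw[->] (p3)--(o1); \draw[->] (p3)--(o2);
\draw[->] (p4)--(o3); \draw[->] (p4)--(o4);
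\end{tikzpicture}
\caption{\textbf{Schematic of design A.} The second arm is identical to the one shown. Each PDC feeds two photon-number-resolving detectors.}
\label{fig1}
\end{figure}

For four photons we use a known comparison test~\cite{Chabaud2018,Yamazaki2023}, which we recall. Let $D$ be the number of horizontal minus the number of vertical photons. Suppose the signal is either $\ket u$ or $\ket{u'}\propto D\ket u$, where $\ket u$ has a fixed photon number and $\langle u|D\ket u=0$. Send it with $m-1$ copies of $\ket u$ through an $m$-port Fourier multiport, which for $m=2$ is a PIC. The multiport diagonalizes the cyclic shift of its inputs. A record with $n_j$ photons in output $j$ is shift invariant exactly when $\sum_jjn_j\equiv0\pmod m$.

The state $\ket u^{\otimes m}$ is invariant. The $m$ shifts of $\ket{u'}\ket u^{\otimes(m-1)}$ are orthogonal, so its invariant part has weight $1/m$. That part is proportional to $D_{\rm tot}\ket u^{\otimes m}$ and vanishes on records with $D_{\rm tot}=0$. Thus $\ket{u'}$ is identified with probability $1-1/m$, and $\ket u$ is identified whenever $D_{\rm tot}=0$. We take $m=2$, $\ket u=\ket g$ and $\ket{u'}=\ket{N_4^-}$. The third layer then identifies these two states with probabilities
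\begin{equation}
s_g=2\left(\tfrac38\right)^2+\left(\tfrac14\right)^2=\tfrac{11}{32},\qquad s_N=\tfrac12.\label{four}
\end{equation}

For two photons, let $\alpha$ and $\beta$ be the real amplitudes of a record when the branch carries $\ket{2,0}$ and $\ket{0,2}$, respectively. We sort records by the ratio $\rho=\alpha/\beta$. The input $\ket{N_2^-}$ produces the ratio $\rho$ with probability $p(\rho)=\sum(\alpha-\beta)^2/2$, summed over the records with that ratio. For records with four horizontal photons, $\alpha$ comes from $2h_0^2h_1^2v_1^2$ and $\beta$ from $v_0^2h_1^4$, with a common prefactor. The PIC gives
\begin{align}
4h_0^2h_1^2&\to h_+^4-2h_+^2h_-^2+h_-^4,\label{hh}\\
4h_1^4&\to h_+^4-4h_+^3h_-+6h_+^2h_-^2-4h_+h_-^3+h_-^4,\nonumber\\
2v_{0,1}^2&\to v_+^2\pm2v_+v_-+v_-^2.\nonumber
\end{align}
If the two vertical photons leave together, then $\rho=2$, $-2/3$ or $0$ according as the horizontal photons split $4{:}0$, $2{:}2$ or $3{:}1$ in either order. If the vertical photons separate, $\rho$ changes sign.

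By Eq.~(\ref{g}), these records have $\sum\beta^2=3/8$ in total. The three horizontal splittings take the fractions $1/8$, $3/8$ and $1/2$ of this weight, and each vertical alternative takes one half. Records with no horizontal photon add $3/8$ to the weight of $\rho=0$. This gives TABLE~\ref{tab2}. The remaining records have two or six horizontal photons. They follow by exchanging $h$ and $v$, which exchanges $\alpha$ and $\beta$, so $p(1/\rho)=p(\rho)$ with $1/0=\infty$.

\begin{table}[!t]
\centering
\caption{\textbf{Two-photon response of the third layer.} The reciprocal ratios have the same $p$, and the ten probabilities sum to one.}
\label{tab2}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lccccc}
\hline\hline
$\rho$ & $2$ & $-2$ & $2/3$ & $-2/3$ & $0$\\
\hline
$128\sum\beta^2$ & 3 & 3 & 9 & 9 & 72\\
$256\,p(\rho)$ & 3 & 27 & 1 & 25 & 72\\
\hline\hline
\end{tabular}
\end{table}

We can now carry out the Bell state analysis. The first PIC maps $\ket{\psi^\pm}=(h_0v_1\pm v_0h_1)\ket0/\sqrt2$ and $\ket{\phi^\pm}=(h_0h_1\pm v_0v_1)\ket0/\sqrt2$ to the two-arm states
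\begin{align}
\ket{\psi^-}&\to\big(\ket{0,1}\ket{1,0}-\ket{1,0}\ket{0,1}\big)/\sqrt2,\nonumber\\
\ket{\psi^+}&\to\big(\ket{1,1}\ket0-\ket0\ket{1,1}\big)/\sqrt2,\nonumber\\
\ket{\phi^\pm}&\to\big(\ket{N_2^\pm}\ket0-\ket0\ket{N_2^\pm}\big)/\sqrt2.\label{first}
\end{align}
Every ancilla has a fixed photon number and an even number of horizontal photons. The record therefore reveals the photon number and the horizontal parity of each arm and of each branch. The photon numbers of the arms single out $\ket{\psi^-}$, and an odd parity then singles out $\ket{\psi^+}$. Both are identified with certainty. It remains to separate $\ket{N_2^+}$ from $\ket{N_2^-}$ in the occupied arm.

The input to the second PIC is
\begin{equation}
\tfrac14\big(h_0^2h_1^2\pm v_0^2v_1^2+h_0^2v_1^2\pm v_0^2h_1^2\big)\ket0 .
\end{equation}
The first two terms transform as in Eq.~(\ref{hh}). For the upper sign, the last two become
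\begin{equation}
\tfrac12(h_+^2+h_-^2)(v_+^2+v_-^2)-2h_+v_+h_-v_- .
\end{equation}
For the lower sign they are antisymmetric in the inputs, so by the exchange rule they give a normalized state $\ket\chi$ with an odd photon number in each branch. Collecting terms, the two branches carry
\begin{align}
\phi^+:\quad&\tfrac12\big(\ket g\ket0+\ket0\ket g\big)-\tfrac12\ket{1,1}\ket{1,1}\nonumber\\
&-\tfrac12\ket{N_2^-}\ket{N_2^-},\label{plus}\\
\phi^-:\quad&\tfrac{\sqrt3}4\big(\ket{N_4^-}\ket0+\ket0\ket{N_4^-}\big)+\tfrac1{\sqrt2}\ket\chi\nonumber\\
&-\tfrac14\big(\ket{2,0}\ket{2,0}-\ket{0,2}\ket{0,2}\big).\label{minus}
\end{align}

The photon numbers and parities of the branches divide the records into four disjoint cases.

(i) Both branches hold an odd photon number. This identifies $\ket{\phi^-}$ and has probability $1/2$.

(ii) Both hold two photons, with odd horizontal parity. This identifies $\ket{\phi^+}$ and has probability $1/4$.

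(iii) One branch holds all four photons. By Eq.~(\ref{four}), $\ket{\phi^+}$ is identified with probability $2\cdot\frac14s_g=11/64$, and $\ket{\phi^-}$ with probability $2\cdot\frac3{16}s_N=3/16$.

(iv) Both hold two photons, with even horizontal parity. The amplitude for $\ket{\phi^-}$ is $-(\alpha_+\alpha_--\beta_+\beta_-)/4$, where the subscripts label the branches. It vanishes whenever the two ratios are reciprocal. For $\ket{\phi^+}$ the two branches are in a product state, so such records occur with probability
\begin{align}
\frac14\sum_\rho p(\rho)\,p(1/\rho)&=\frac{3^2+27^2+1^2+25^2+72^2}{2\cdot256^2}\nonumber\\
&=\frac{1637}{32768}.\label{recip}
\end{align}

In total, $\ket{\phi^+}$ is identified with probability $15461/32768$ and $\ket{\phi^-}$ with probability $11/16$. Hence
\begin{equation}
P_A=\frac14\Big(2+\frac{15461}{32768}+\frac{11}{16}\Big)=\frac{103525}{131072},\label{PA}
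\end{equation}
which exceeds $403/512=103168/131072$. Design A uses 20 ancillary photons and 16 detectors, against 28 and 32 in Ref.~\cite{Yamazaki2023}.

To go further, we introduce a {\it modulo-$n$ stage}. This is a passive circuit with ancillas and detectors that measures one waveguide and has two properties. For an input $\ket{j,k}$, its record fixes $j$ and $k$ modulo $n$. For the inputs $\ket{N_n^\pm}$, it identifies the sign without error with mean probability $\gamma$.

Let such a stage replace the two detectors at one output of an analyzer. Suppose that the residues and the other counts still determine the original record, except that they do not separate $\ket{n,0}$ from $\ket{0,n}$. Outside this exception, each new amplitude is an original amplitude times a factor independent of the Bell state, so conclusive records stay conclusive. Suppose also that the exception never occurs for $\ket{\psi^\pm}$, and that for $\ket{\phi^\pm}$ it occurs with probability $W$ and leaves $\ket{N_n^\pm}$ at that output. These events used to fail, so the efficiency grows by
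\begin{equation}
\Delta P=W\gamma/2.\label{gain}
\end{equation}

Our first stage uses single-mode ancillas. A PDC separates the two polarizations, and each passes through its own copy of the following circuit. The mode meets $(\ket0+\ket n)/\sqrt2$ on a balanced coupler, and output $-$ is counted. Output $+$ meets
\begin{equation}
\frac{\ket0+\sqrt{b_n}\,\ket{2n}}{\sqrt{1+b_n}},\qquad b_n=\frac1{4^n}\binom{2n}n,\label{anc}
\end{equation}
on a second balanced coupler, and both outputs are counted. The ancillas add multiples of $n$ photons, so the residue is revealed. Here $\sqrt{b_n}$ is the amplitude for $\ket n\ket n$ to leave the first coupler entirely through output $+$.

Call a record {\it balanced} if its amplitudes for the inputs $\ket0$ and $\ket n$ agree up to a sign. We use two kinds. A total count of $n$ or $3n$ means that the first coupler received $\ket n\ket0$ or $\ket0\ket n$. These records are balanced by the exchange rule, and they have probability $1/2$ for either input.

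The second kind has a total count of $2n$ and no photon at the first detector. For the input $\ket0$, the photons come from the ancilla (\ref{anc}). For the input $\ket n$, they come from bunching at the first coupler. The second coupler thus receives $\ket0\ket{2n}$ or $\ket{2n}\ket0$, in both cases with amplitude $\sqrt{b_n/[2(1+b_n)]}$, and the exchange rule applies again. The two kinds together have probability
\begin{equation}
c_n=\frac12+\frac{b_n}{2(1+b_n)}.\label{cn}
\end{equation}
If both polarizations give balanced records, the two terms of $\ket{N_n^\pm}$ add for one sign and cancel for the other. Therefore $\gamma=c_n^2$.

As a by-product, one copy of the circuit with $n=1$ discriminates the single-rail states $(\ket0\pm\ket1)/\sqrt2$ with probability $c_1=2/3$. The first coupler alone is the standard method and gives $1/2$. Sajjad {\it et al.}~\cite{Sajjad2026} recently obtained $147/256$ using ancillas with at most one photon each.

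Design B is built from design A in two steps. First, in each arm we remove the third-layer PIC and ancilla of branch $+$ and detect that branch directly. Cases (i) and (ii) are unchanged. In case (iii), branch $-$ contributes $11/128$ for $\ket{\phi^+}$ and $3/32$ for $\ket{\phi^-}$, while branch $+$ contributes $1/16$ for $\ket{\phi^+}$ through the outcome $\ket{2,2}$. In case (iv), branch $+$ gives $\rho=0$ or $\infty$ with equal probability, so the contribution is $p(0)/4=9/128$. The sum over all four cases is $17/16$, and this intermediate analyzer has $P=49/64$.

Second, in each arm we put a modulo-4 stage on branch $+$, and a modulo-8 stage on output $+$ of the remaining third-layer PIC. That PIC handles between 4 and 8 photons, so its total is fixed by the residue modulo 8. The two branches together carry 2, 3 or 4 photons, so the residue modulo 4 then fixes the total in branch $+$. The only ambiguities left are $\ket{4,0}$ against $\ket{0,4}$ at the first stage, and $\ket{8,0}$ against $\ket{0,8}$ at the second. They occur in disjoint events, and parity and photon number exclude $\ket{\psi^\pm}$ from both.

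By Eqs.~(\ref{g}), (\ref{plus}) and (\ref{minus}), the first stage receives $\ket{N_4^\pm}$ with probability $W=3/16$. The same equations show that the third-layer PIC receives the component
\begin{equation}
\tfrac3{16}\big(\ket{4,0}\ket{4,0}\pm\ket{0,4}\ket{0,4}\big).
\end{equation}
The second stage therefore receives $\ket{N_8^\pm}$ with probability $W=2(3/16)^2b_4=315/16384$. From $b_4=35/128$ and $b_8=6435/32768$ we get $c_4=99/163$ and $c_8=22819/39203$. Equation~(\ref{gain}) then yields
\begin{equation}
P_B=\frac{49}{64}+\frac3{32}\,c_4^2+\frac{315}{32768}\,c_8^2\approx0.8035 .\label{PB}
\end{equation}

A modulo-$n$ stage can also be made from single photons. Send one photon into each port of an $n$-port Fourier multiport with output operators $d_k$. The output state is $n^{-n/2}\prod_j\big(\sum_k\omega^{jk}d_k\big)\ket0$ with $\omega=e^{2\pi i/n}$. The substitution $d_k\to\omega^kd_k$ only permutes the factors, so the occupations obey $\sum_kkn_k\equiv0\pmod n$~\cite{Tichy2010}. Counting outputs $2,\dots,n-1$ thus fixes $n_0$ and $n_1$ modulo $n$. We mix outputs 0 and 1 with the horizontal and the vertical signal mode on two balanced couplers and count all photons, which reveals both signal residues.

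When outputs $2,\dots,n-1$ are empty, the ancilla is $n^{-n/2}[d_0^n-(-d_1)^n]\ket0$, an event of probability $2\,n!/n^n$~\cite{Pryde2003}. For the inputs $\ket{N_n^\pm}$, each coupler then receives exactly $n$ photons with probability $1/2$. The two ways in which this happens differ by exchanging the inputs of both couplers. Their amplitudes agree up to a known sign, so the record identifies the state and $\gamma=n!/n^n$.

Design C applies this stage to the analyzer of Ref.~\cite{Yamazaki2023}. That analyzer follows Eq.~(\ref{first}) with the comparison test for $\ket u=\ket{N_2^+}$ and $m=8$ in each arm, which gives $P=[3-\frac18+\binom84 2^{-8}]/4=403/512$. We place a modulo-16 stage on output 0 of each multiport. An arm holds 14, 15 or 16 photons, so only $\ket{16,0}$ and $\ket{0,16}$ become ambiguous.

For $\ket{\phi^\pm}$, all 16 photons are horizontal with amplitude $2^{-4}$, and all are vertical with amplitude $\pm2^{-4}$. In either case they all reach output 0 with amplitude $\sqrt{16!}/(2^48^8)$. The stage thus receives $\ket{N_{16}^\pm}$ with probability $W=16!/2^{63}$, and
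\begin{equation}
P_C=\frac{403}{512}+\Big(\frac{16!}{16^{16}}\Big)^2 .\label{PC}
\end{equation}
The excess is about $1.3\times10^{-12}$. It has no practical value, but it shows that $403/512$ is not the maximum even for single photons.

Finally, we derive the gain and the quantum bit error rate (QBER) of the server. Let Alice and Bob each send one BB84 photon through pure-loss channels of transmittance $\eta_A$ and $\eta_B$. In all three designs the total count is known at least modulo 4, so the server can reject every round in which a photon is lost. A conclusive record projects onto one Bell state. Uniformly random bits in either basis make the input maximally mixed, so the rectilinear and diagonal gains are
\begin{equation}
Q^r=Q^d=\eta_A\eta_BP .
\end{equation}
Bob flips his bit after $\ket{\psi^\pm}$ in the rectilinear basis, and after $\ket{\psi^-}$ or $\ket{\phi^-}$ in the diagonal basis. The QBERs are then $E^r=E^d=0$.

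The security of MDI-QKD does not depend on what the server does~\cite{Lo2012,Braunstein2012}, so the ancillas need not be trusted. With $H$ the binary entropy, the asymptotic key rate per rectilinear round is~\cite{Lo2012,Shor2000}
\begin{equation}
R=Q^r\big[1-H(E^r)-H(E^d)\big]=\eta_A\eta_BP .
\end{equation}
Designs A and B raise it by $58\%$ and $61\%$ over the ideal version of the server in Ref.~\cite{Wang2018}.

These figures hold for ideal devices, and we have neither built nor simulated a chip. In particular, we do not improve the measured QBERs of Ref.~\cite{Wang2018}. If every photon in the server is detected with the same probability $\tau$, design A stays error free and its efficiency becomes $\tau^{22}P_A$. It then beats the analyzer of Ref.~\cite{Yamazaki2023} for every $\tau>0$. It beats the ancilla-free analyzer only above $\tau\approx0.977$, and the four-photon analyzer of Ref.~\cite{Ewert2014} only above $\tau\approx0.997$. The superpositions in design B are difficult to prepare and need a common phase reference. The clients must also use single photons, since two photons from one client can imitate $\ket{\phi^\pm}$.

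Our record concerns error-free identification. If a small error is tolerated, the family of Ref.~\cite{Yamazaki2023} already approaches a complete Bell measurement as $m$ grows. Twin-field QKD~\cite{Lucamarini2018}, which uses a different encoding, scales better with channel loss than any of the analyzers considered here.

In summary, we have designed passive Bell state analyzers for a star-topology MDI-QKD server and derived their efficiencies exactly. A tree of seven balanced couplers with Fock-state ancillas identifies $78.98\%$ of the Bell states without error, using fewer photons and detectors than the best earlier scheme. Counting photons modulo $n$ raises this to $80.3\%$ with ancillas that are still unentangled. We do not claim that these values are optimal. The conjectured ceiling of $5/6$ for single-photon ancillas~\cite{Schmidt2024} remains open, as does the question of whether any unentangled ancillas can bring a static error-free analyzer close to unit efficiency.

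\end{document}
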